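\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cb}{C_{\mathrm{b.Lip}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $\alpha$-stable limit theorem\\ under sublinear expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\alpha\in(1,2)$, we give an elementary proof of Bayraktar and Munk's
$\alpha$-stable limit theorem under sublinear expectation, with its hypotheses
unchanged. The original argument rests on interior regularity estimates for a fully
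nonlinear partial integro-differential equation (PIDE). We observe that the
hypotheses already exhibit the nonlocal term of this equation as a uniform limit of
uniformly continuous functions. A mean value theorem for viscosity solutions and a
telescoping sum then finish the proof. No regularity theory, tightness argument or
moment estimate is needed.
\end{abstract}

\section{Introduction}\label{intro}

Our aim in this note is to give a short proof of the generalized central limit theorem
of Bayraktar and Munk \cite[Theorem 3.1]{BM}. That result gives conditions under which
normalized sums of i.i.d.\ random variables on a sublinear expectation space converge
to $X_1$, where $(X_t)_{t\ge0}$ is one of the nonlinear $\alpha$-stable L\'evy
processes of Neufeld and Nutz \cite{NN}.

The law of $X_1$ is described by an equation. For bounded Lipschitz $\psi$, the
function $u(t,x)=\E[\psi(x+X_t)]$ solves
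\[
\partial_t u=Gu,
\]
where $G$ is a supremum of stable generators. The difficulty is that it does so only
in the viscosity sense. Limit theorems under sublinear expectation have dealt with
this in three main ways.
\begin{enumerate}[(i)]
\item \emph{Interior regularity.} Peng \cite{Peng} proved his central limit theorem by
expanding the solution along the partial sums. The proof in \cite{BM} follows this
plan. It obtains a H\"older estimate for $\partial_tu$ by a bootstrap from the
nonlocal regularity theory of Chang-Lara and D\'avila \cite{CD1,CD2}.
\item \emph{Weak convergence.} Hu, Jiang, Liang and Peng \cite{HJLP} prove tightness,
construct a limiting process, and identify it through a L\'evy--Khintchine formula.
Their theorem extends that of \cite{BM} to a multidimensional setting, with a
consistency condition posed on test functions. See also \cite{JL}.
\item \emph{Approximation schemes.} The partial sums define a monotone scheme in the
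sense of Barles and Souganidis \cite{BS}. Rokhlin \cite{Ro} treats Gaussian-type
limits by half-relaxed limits and a comparison principle, and Blessing and Kupper
\cite{BK} use Chernoff approximations. Rates of convergence are found in \cite{Kr}
and, for an explicit class of attracted laws in the stable case, in \cite{HJL}.
\end{enumerate}

We keep the outline of (i) and remove the regularity theory from it. The main
hypothesis of \cite{BM} says that
\[
n\bigl(\E'[u(t,x+B_nY_1)]-u(t,x)\bigr)\longrightarrow Gu(t,x)
\]
uniformly on a strip, where $Y_1$ is one summand, $\E'$ is its sublinear expectation
and $B_n$ is the normalization. For each fixed $n$ the left side is uniformly
continuous, simply because $u$ is. Hence $Gu$ is uniformly continuous. The PIDE can
then be read as an ordinary differential equation in $t$ with a continuous right side,
and one step of the random walk matches a time step $1/n$ of the PIDE up to $o(1/n)$.
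Adding $n$ such errors proves the theorem.

This use of the hypothesis is our contribution; the other ingredients are known. The
shift away from the initial time is taken from \cite{Peng,BM}, and the telescoping sum
is Trotter's operator form of Lindeberg's method \cite{Tr}. The two viscosity arguments
are standard in kind, and we credit them where they appear. The only result we quote
in the proof is the description of the limit process in \cite{NN}, which is needed to
state the theorem. We do not reprove the interior estimates of \cite{BM}. They remain
useful for \emph{checking} the hypothesis in nonlinear examples, but play no part in
deducing the conclusion from it.

Section~\ref{back} fixes the setting and states the mean value theorem.
Section~\ref{main} proves the limit theorem, and Section~\ref{ex} illustrates its
hypotheses. Appendix~\ref{appA} contains a lemma on viscosity solutions, from which the
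mean value theorem is derived in Appendix~\ref{appB}.

\section{Background}\label{back}

We work in the framework of \cite{BM}. Throughout, $\Cb(\R^d)$ is the space of bounded
Lipschitz functions on $\R^d$ and $\|\cdot\|$ is the supremum norm.

\begin{defn}
Let $\mathcal H$ be a linear space of real functions on a set $\Omega$ such that
$f(Z_1,\dots,Z_d)\in\mathcal H$ whenever $Z_1,\dots,Z_d\in\mathcal H$ and
$f\in\Cb(\R^d)$. A \emph{sublinear expectation} is a monotone, subadditive, positively
homogeneous map $\E:\mathcal H\to\R$ that preserves constants.
\end{defn}

\begin{lem}\label{basic}
Let $X,Y,Z\in\mathcal H$ and $a,c\in\R$.
\begin{enumerate}[(i)]
\item If $|X-Y|\le Z$, then $|\E[X]-\E[Y]|\le\E[Z]$.
\item If $\E[Y]=\E[-Y]=0$, then $\E[X+c+aY]=\E[X]+c$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use $\E[X]\le\E[Y]+\E[Z]$ and symmetry. In (ii), $W=c+aY$ satisfies
$\E[\pm W]\le\pm c$. Thus $\E[X+W]\le\E[X]+c$ and $\E[X]\le\E[X+W]-c$.
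\end{proof}

\begin{defn}
Random variables $X$ and $Y$ are \emph{identically distributed} if
$\E[f(X)]=\E[f(Y)]$ for every $f\in\Cb(\R)$. We write $Z_n\xrightarrow{d}X$ if
$\E[f(Z_n)]\to\E[f(X)]$ for every such $f$. In both cases the two sides may use
different sublinear expectations. Finally, $Y$ is \emph{independent from}
$Z\in\mathcal H^d$ if
\[
\E[f(Z,Y)]=\E\bigl[\E[f(z,Y)]_{z=Z}\bigr]\qquad\text{for every }f\in\Cb(\R^{d+1}).
\]
\end{defn}

Fix $\alpha\in(1,2)$, constants $0<\lambda<\Lambda$, and nonempty measurable sets
$K_\pm\subset(\lambda,\Lambda)$. For $k_\pm\in K_\pm$, put
\[
F_{k_\pm}(dz)=\bigl(k_-\mathbf 1_{\{z<0\}}+k_+\mathbf 1_{\{z>0\}}\bigr)\,\nu(dz),
\qquad \nu(dz)=|z|^{-1-\alpha}\,dz .
\]
For a function $w(t,x)$, write
\begin{align*}
\delta_zw(t,x)&=w(t,x+z)-w(t,x)-\partial_xw(t,x)\,z,\\
Gw(t,x)&=\sup_{k_\pm\in K_\pm}\int_\R\delta_zw(t,x)\,F_{k_\pm}(dz).
\end{align*}
We say that $Gw$ is \emph{defined} at $(t,x)$ if $\partial_xw(t,x)$ exists and
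$z\mapsto\delta_zw(t,x)$ is $\nu$-integrable.

Let $(X_t)_{t\ge0}$ be the nonlinear L\'evy process with triplets
$\{(0,0,F_{k_\pm}):k_\pm\in K_\pm\}$, under its sublinear expectation $\E$. We use the
following parts of its description \cite[Theorems 2.1 and 2.5, Example 2.7]{NN}.
\begin{enumerate}[(a)]
\item $X_0=0$, and $X_t-X_s$ is distributed as $X_{t-s}$ for $0\le s\le t$.
\item For $\psi\in\Cb(\R)$, the function $u(t,x)=\E[\psi(x+X_t)]$ is the unique
viscosity solution of
\begin{equation}\label{uPIDE}
\partial_tu-Gu=0\quad\text{on }(0,\infty)\times\R,\qquad u(0,\cdot)=\psi .
\end{equation}
\end{enumerate}
Being a viscosity solution means that $u$ is bounded and continuous on
$[0,\infty)\times\R$, takes the initial value $\psi$, and has the following property.
Let $\Phi\in C_b^{2,3}((0,\infty)\times\R)$, that is, let $\Phi$ have bounded
continuous derivatives up to order two in $t$ and three in $x$, and suppose
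$\Phi(p)=u(p)$. Then $\partial_t\Phi(p)\le G\Phi(p)$ if $\Phi\ge u$ everywhere, and
$\partial_t\Phi(p)\ge G\Phi(p)$ if $\Phi\le u$ everywhere.

From now on, $\psi$ and $u$ are related as in (b), $L$ is the Lipschitz constant of
$\psi$, and $u_t$ denotes the function $u(t,\cdot)$. We need two facts about $u$.

\begin{lem}\label{uc}
We have $|u|\le\|\psi\|$ and
\[
|u(t,x)-u(s,y)|\le L|x-y|+\omega(|t-s|),
\]
where $\omega(r)\to0$ as $r\downarrow0$.
\end{lem}

\begin{proof}
Let $\rho(z)=\min(L|z|,2\|\psi\|)$ and $\omega(r)=\E[\rho(X_r)]$. For $s\le t$,
\[
|\psi(x+X_t)-\psi(y+X_s)|\le L|x-y|+\rho(X_t-X_s),
\]
so the bounds follow from Lemma~\ref{basic}(i) and (a). By (b) with initial value
$\rho$, the function $\omega$ is continuous and $\omega(0)=0$.
\end{proof}

\begin{prop}[Mean value theorem]\label{mvt}
Let $0<t_0<t_1$, and suppose that $Gu$ is defined and continuous on
$[t_0,t_1]\times\R$. For each $x_0\in\R$ there is $s\in[t_0,t_1]$ such that
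\[
u(t_1,x_0)-u(t_0,x_0)=(t_1-t_0)\,Gu(s,x_0).
\]
\end{prop}

We prove this from the definition of a viscosity solution in Appendices~\ref{appA}
and~\ref{appB}.

\section{Main result}\label{main}

Let $(Y_i)_{i\ge1}$ be identically distributed under a sublinear expectation $\E'$,
with each $Y_{i+1}$ independent from $(Y_1,\dots,Y_i)$. Fix $b>0$ and set
\[
S_n=Y_1+\dots+Y_n,\qquad B_n=\frac1{b\,n^{1/\alpha}} .
\]

\begin{thm}[Bayraktar and Munk]\label{mr}
Assume the following.
\begin{enumerate}[(i)]
\item $\E'[Y_1]=\E'[-Y_1]=0$.
\item $\E'[|Y_1|]<\infty$.
\item Whenever $0<h<1$ and $\psi\in\Cb(\R)$, the unique viscosity solution $v$ of
\begin{equation}\label{vPIDE}
\partial_tv+Gv=0\quad\text{on }(-h,1+h)\times\R,\qquad v(1+h,\cdot)=\psi,
\end{equation}
satisfies
\begin{equation}\label{hyp}
\bigl|\,n\,\E'[\delta_{B_nY_1}v(t,x)]-Gv(t,x)\bigr|\longrightarrow0
\end{equation}
as $n\to\infty$, uniformly in $(t,x)\in[0,1]\times\R$.
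\end{enumerate}
Then $B_nS_n\xrightarrow{d}X_1$.
\end{thm}

Problem \eqref{vPIDE} is \eqref{uPIDE} with time reversed, so
$v(t,x)=u(1+h-t,x)$.\footnote{Restricting $u$ to a time strip preserves the viscosity
property. Indeed, a cutoff in $t$ makes a test function on the strip equal to
$\pm\|\psi\|$ near both ends, and it then extends to all times.}
Thus (iii) states that
\begin{equation}\label{hypu}
n\,\E'[\delta_{B_nY_1}u]\longrightarrow Gu
\qquad\text{uniformly on }Q:=[h,1+h]\times\R .
\end{equation}
In particular, it asserts that $Gu$ is defined on $Q$. No regularity theorem is
concealed in this reading: Remark~\ref{weak} shows that the proof goes through even if
\eqref{hyp} is required only on the set of points where its terms happen to exist.
Hypothesis (ii) will not be used.

\begin{proof}[Proof of Theorem~\ref{mr}]
For $f\in\Cb(\R)$, let
\[
T_nf(x)=\E'[f(x+B_nY_1)].
\]
By Lemma~\ref{basic}(i), $T_n$ maps $\Cb(\R)$ into itself and
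\begin{equation}\label{contr}
\|T_nf_1-T_nf_2\|\le\|f_1-f_2\| .
\end{equation}
The i.i.d.\ assumption gives $\E'[f(B_nS_{j+1})]=\E'[(T_nf)(B_nS_j)]$, and so
$\E'[\psi(B_nS_n)]=T_n^n\psi(0)$. Also, $\E[\psi(X_1)]=u_1(0)$ and $\psi=u_0$. For
$0<h<1$, \eqref{contr} and Lemma~\ref{uc} therefore yield
\begin{align*}
\bigl|\E'[\psi(B_nS_n)]-\E[\psi(X_1)]\bigr|
&\le\|u_0-u_h\|+\|T_n^nu_h-u_{1+h}\|+\|u_{1+h}-u_1\|\\
&\le2\omega(h)+\|T_n^nu_h-u_{1+h}\| .
\end{align*}
Let $n\to\infty$, using the next lemma, and then let $h\downarrow0$.
\end{proof}

\begin{lem}\label{key}
Under the hypotheses of Theorem~\ref{mr}, $\|T_n^nu_h-u_{1+h}\|\to0$ for each
$0<h<1$.
\end{lem}

\begin{proof}
Put
\[
g_n(t,x)=n\bigl(T_nu_t(x)-u_t(x)\bigr).
\]
Each $g_n$ is uniformly continuous, since Lemmas~\ref{basic}(i) and~\ref{uc} give
\[
|g_n(t,x)-g_n(s,y)|\le2n\bigl(L|x-y|+\omega(|t-s|)\bigr).
\]
By hypothesis (i) and Lemma~\ref{basic}(ii), $g_n=n\,\E'[\delta_{B_nY_1}u]$ on $Q$. So
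$g_n\to Gu$ uniformly on $Q$ by \eqref{hypu}, and \emph{$Gu$ is uniformly continuous
on $Q$}. These two facts show that
\[
\eta_n:=\sup\bigl\{|g_n(t,x)-Gu(s,x)|:\ (t,x),(s,x)\in Q,\ |t-s|\le1/n\bigr\}
\longrightarrow0 .
\]

Let $t_j=h+j/n$. For $0\le j<n$ and $x\in\R$, Proposition~\ref{mvt} provides
$s\in[t_j,t_{j+1}]$ with
\[
T_nu_{t_j}(x)-u_{t_{j+1}}(x)=\frac1n\bigl(g_n(t_j,x)-Gu(s,x)\bigr).
\]
Hence $\|T_nu_{t_j}-u_{t_{j+1}}\|\le\eta_n/n$. By \eqref{contr},
\[
\|T_n^nu_h-u_{1+h}\|
\le\sum_{j=0}^{n-1}\bigl\|T_n^{n-j}u_{t_j}-T_n^{n-j-1}u_{t_{j+1}}\bigr\|
\le\eta_n .\qedhere
\]
\end{proof}

\section{Examples}\label{ex}

This section is not needed for the proof. It shows where smoothness of $u$ enters when
one verifies (iii). The computation is a form of the integration by parts in
\cite[Section 3 and Example 4.2]{BM}; see also \cite{HJL}.

\begin{example}\label{tails}
For $k_\pm\in K_\pm$, let $W_k$ be a classical random variable with mean zero, where
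$k=(k_-,k_+)$. Suppose that $\E'[f(Y_1)]=\sup_k\mathbb E[f(W_k)]$ for Lipschitz $f$,
and that
\[
\bigl|b^{-\alpha}y^\alpha\,\mathbb P(\pm W_k>y)-k_\pm/\alpha\bigr|\le\beta(y)
\qquad\text{for all $k$ and $y>0$},
\]
where $\beta$ is bounded and decreases to $0$. Then (i) and (ii) hold. We claim that
\eqref{hypu} holds provided $\partial_xu$ exists on $Q$ and satisfies
\begin{equation}\label{holder}
|\partial_xu(t,x+z)-\partial_xu(t,x)|\le M\min(|z|^\theta,1)
\end{equation}
there, for some $M$ and some $\theta>\alpha-1$.

Let $\mu$ be either $F_{k_\pm}$ or $n$ times the law of $B_nW_k$. Fubini's theorem
gives
\[
\int\delta_yu(t,x)\,\mu(dy)
=\sum_\pm\pm\int_0^\infty\bigl(\partial_xu(t,x\pm z)-\partial_xu(t,x)\bigr)\,
\mu\{y:\pm y>z\}\,dz .
\]
The tails of these two measures differ by at most $z^{-\alpha}\beta(z/B_n)$. The error
in \eqref{hypu} is therefore at most
\[
2M\int_0^\infty\min(z^\theta,1)\,z^{-\alpha}\beta(z/B_n)\,dz,
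\]
which tends to zero by dominated convergence. For general $K_\pm$, estimates like
\eqref{holder} come from the interior theory; see \cite[Appendix B]{BM}.
\end{example}

\begin{example}
If there is only one pair $k_\pm$, then \eqref{holder} is elementary. In this case
$X_t$ has a classical stable density $p_t$. The function $\xi\,\hat p_t(\xi)$ and its
derivative are bounded in $L^2$ for $t\in[h,1+h]$, so $p_t'$ is bounded in $L^1$ by
Plancherel's theorem and the Cauchy--Schwarz inequality. Hence
$\partial_xu(t,x)=\int\psi'(y)p_t(y-x)\,dy$ satisfies \eqref{holder} with $\theta=1$.
For centered variables with $\alpha\in(1,2)$ and $k_\pm>0$, we recover the sufficiency
half of the classical description of the domain of normal attraction
\cite[Theorem 2.6.7]{IL}. The distribution function need not be differentiable.
\end{example}

\appendix

\section{Viscosity solution background}\label{appA}

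In the definition of a viscosity solution, $G$ acts on a test function that lies on one
side of $u$ everywhere. It is well known that local contact is enough and that $G$ may
be applied to $u$ itself. For elliptic equations, see Barles and Imbert
\cite[Section 1]{BI}, Caffarelli and Silvestre \cite[Lemma 3.3]{CS} and Arisawa
\cite{Ar}. We prove the version that we need.

\begin{lem}\label{touch}
Let $p=(t,x)$ with $t>0$, let $\varphi$ be smooth near $p$, and suppose that $Gu$ is
defined at $p$. If $u-\varphi$ has a local maximum at $p$, then
$\partial_t\varphi(p)\le Gu(p)$. At a local minimum, the reverse inequality holds.
\end{lem}

\begin{proof}
Consider a maximum. We may assume $\varphi(p)=u(p)$. Put
\[
R(z)=u(t,x+z)-u(t,x)-\partial_x\varphi(p)\,z .
\]
Let $r\in(0,t)$ be so small that $\varphi$ is smooth and $\varphi\ge u$ on the disc of
radius $2r$ about $p$. Take a smooth cutoff $0\le\chi\le1$ which equals $1$ within
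distance $r/2$ of $p$ and vanishes at distance $r$ or more. Extend $u$ by $\psi$ to
negative times. It is bounded and uniformly continuous, so mollifying it and adding a
constant gives a smooth $w$, with all derivatives bounded, such that
$u\le w\le u+r^2$. Then
\[
\Phi=\chi\varphi+(1-\chi)w
\]
is a test function, $\Phi\ge u$ everywhere, and $\Phi=\varphi$ near $p$.

If $|z|\ge r$, then $\delta_z\Phi(p)\le R(z)+r^2$. If $|z|<r$, then at $(t,x+z)$ we
have $\Phi\le\varphi+(1-\chi)r^2\le\varphi+4z^2$, so $\delta_z\Phi(p)\le Cz^2$. Here
and below $C$ does not depend on $r$. Both $r^2\nu\{|z|\ge r\}$ and
$\int_{|z|<r}z^2\,\nu(dz)$ are multiples of $r^{2-\alpha}$, and
$F_{k_\pm}\le\Lambda\nu$. The viscosity inequality for $\Phi$ thus gives
\begin{equation}\label{trunc}
\partial_t\varphi(p)\le G\Phi(p)
\le\sup_{k_\pm\in K_\pm}\int_{|z|\ge r}R(z)\,F_{k_\pm}(dz)+Cr^{2-\alpha}.
\end{equation}

Only now do we use that $Gu$ is defined at $p$. Since $p$ is an extremum,
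$\partial_xu(p)=\partial_x\varphi(p)$, so $R(z)=\delta_zu(p)$ and $R\in L^1(\nu)$. The
supremum in \eqref{trunc} differs from $Gu(p)$ by at most
$\Lambda\int_{|z|<r}|R|\,d\nu$. Let $r\downarrow0$.

At a minimum, choose $u-r^2\le w\le u$ instead. The same steps give \eqref{trunc} with
both inequalities reversed and with $-C$ in place of $C$.
\end{proof}

\section{Proof of Proposition~\ref{mvt}}\label{appB}

We use the usual penalization for parabolic equations (cf.\ \cite[Section 8]{CIL}).
Write $g=Gu$. By the intermediate value theorem, it is enough to show that
\begin{equation}\label{mvi}
\min_{[t_0,t_1]}g(\cdot,x_0)\le\frac{u(t_1,x_0)-u(t_0,x_0)}{t_1-t_0}
\le\max_{[t_0,t_1]}g(\cdot,x_0).
\end{equation}
Take any $c$ larger than the maximum. By continuity, $g<c$ on $[t_0,t_1]\times U$ for
some neighborhood $U$ of $x_0$. For $\eps>0$, let
\[
\varphi(t,x)=ct+\frac{\eps}{t_1-t}+\frac{(x-x_0)^2}{\eps}.
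\]
Since $u$ is bounded and continuous, $u-\varphi$ attains its maximum over
$[t_0,t_1)\times\R$ at some point $(t_\eps,x_\eps)$. Comparison with the value at
$(t_0,x_0)$ gives
\[
\frac{(x_\eps-x_0)^2}{\eps}\le2\|\psi\|+|c|(t_1-t_0)+\frac{\eps}{t_1-t_0}.
\]
So $x_\eps\to x_0$ as $\eps\downarrow0$, and $x_\eps\in U$ for small $\eps$. For such
$\eps$ we must have $t_\eps=t_0$, as otherwise Lemma~\ref{touch} would give
\[
c<\partial_t\varphi(t_\eps,x_\eps)\le g(t_\eps,x_\eps)<c .
\]
Consequently, for each $t\in[t_0,t_1)$,
\[
u(t,x_0)-ct-\frac{\eps}{t_1-t}\le u(t_0,x_\eps)-ct_0 .
\]
Letting $\eps\downarrow0$ and then $t\uparrow t_1$, we find
$u(t_1,x_0)-u(t_0,x_0)\le c(t_1-t_0)$. This proves the upper bound in \eqref{mvi}. For
the lower bound, take $c$ smaller than the minimum, change the sign of the last two
terms of $\varphi$, and minimize $u-\varphi$. \qed

\medskip
The proof of Theorem~\ref{mr} is now complete. We close with the supplement announced
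after its statement.

\begin{rem}\label{weak}
Let $D$ be the set of points of $Q$ at which $Gu$ is defined. \emph{Theorem~\ref{mr}
remains true if the convergence in \eqref{hypu} is assumed only uniformly on $D$, with
no assumption on the size of $D$.}

We first show that $Gu$ is automatically defined at a point $p$ where $u-\varphi$ has a
local extremum, as in Lemma~\ref{touch}. The integrability argument is that of
\cite[Lemma 3.3]{CS}. At a maximum, $R\le Cz^2$ near $0$, and $R$ is Lipschitz with
some constant $M>0$, so $R^+\in L^1(\nu)$. By \eqref{trunc},
\[
\lambda\int_{|z|\ge r}R^-\,d\nu
\le\Lambda\int R^+\,d\nu-\partial_t\varphi(p)+Cr^{2-\alpha}.
\]
Hence $R\in L^1(\nu)$. At a minimum, the reversed form of \eqref{trunc} gives the same
conclusion, with the roles of $R^+$ and $R^-$ exchanged. Next, $R(0)=0$, and
$|R|\ge|R(z)|/2$ on the interval of length $|R(z)|/(2M)\le|z|/2$ that runs from $z$
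toward $0$. Therefore
\[
\frac{R(z)^2}{4M}\le\int_{|y|\le|z|}|R(y)|\,dy\le|z|^{1+\alpha}\int|R|\,d\nu .
\]
Since $\alpha>1$, we get $R(z)=o(|z|)$. So $\partial_xu(p)$ exists,
$\delta_zu(p)=R(z)$, and $Gu$ is defined at $p$.

For $p_0$ in the interior of $Q$, the maximum points of $p\mapsto u(p)-|p-p_0|^2/\eps$
tend to $p_0$ as $\eps\downarrow0$. Thus $D$ is dense in $Q$. The uniformly continuous
functions $g_n$ of Lemma~\ref{key} converge uniformly on $D$, and hence on $Q$, to a
uniformly continuous function $g$ that equals $Gu$ on $D$. The proof of \eqref{mvi}
uses the identity $g=Gu$ only at the interior extrema $(t_\eps,x_\eps)$, which lie in
$D$. So \eqref{mvi} holds for this $g$, and the proof of Lemma~\ref{key} applies with
$g$ in place of $Gu$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} Arisawa, M. A remark on the definitions of viscosity solutions for the
integro-differential equations with L\'evy operators. arXiv:1012.3094.

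\bibitem{BI} Barles, G. and Imbert, C. (2008). Second-order elliptic
integro-differential equations: viscosity solutions' theory revisited. \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} \textbf{25} 567--585.

\bibitem{BS} Barles, G. and Souganidis, P.E. (1991). Convergence of approximation
schemes for fully nonlinear second order equations. \emph{Asymptot. Anal.} \textbf{4}
271--283.

\bibitem{BM} Bayraktar, E. and Munk, A. (2016). An $\alpha$-stable limit theorem under
sublinear expectation. \emph{Bernoulli} \textbf{22} 2548--2578.

\bibitem{BK} Blessing, J. and Kupper, M. Nonlinear semigroups and limit theorems for
convex expectations. arXiv:2210.14096.

\bibitem{CS} Caffarelli, L. and Silvestre, L. (2009). Regularity theory for fully
nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.} \textbf{62}
597--638.

\bibitem{CD1} Chang-Lara, H. and D\'avila, G. (2016). H\"older estimates for non-local
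parabolic equations with critical drift. \emph{J. Differential Equations} \textbf{260}.

\bibitem{CD2} Chang-Lara, H. and D\'avila, G. (2016). $C^{\sigma,\alpha}$ estimates for
concave, non-local parabolic equations with critical drift. \emph{J. Integral Equations
Appl.} \textbf{28}.

\bibitem{CIL} Crandall, M.G., Ishii, H. and Lions, P.-L. (1992). User's guide to
viscosity solutions of second order partial differential equations. \emph{Bull. Amer.
Math. Soc.} \textbf{27} 1--67.

\bibitem{HJL} Hu, M., Jiang, L. and Liang, G. On the rate of convergence for an
$\alpha$-stable central limit theorem under sublinear expectation. arXiv:2107.11076.

\bibitem{HJLP} Hu, M., Jiang, L., Liang, G. and Peng, S. A universal robust limit
theorem for nonlinear L\'evy processes under sublinear expectation. arXiv:2205.00203.

\bibitem{IL} Ibragimov, I.A. and Linnik, Yu.V. (1971). \emph{Independent and Stationary
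Sequences of Random Variables}. Groningen: Wolters-Noordhoff.

\bibitem{JL} Jiang, L. and Liang, G. A robust $\alpha$-stable central limit theorem
under sublinear expectation without integrability condition. arXiv:2301.07819.

\bibitem{Kr} Krylov, N.V. (2020). On Shige Peng's central limit theorem.
\emph{Stochastic Process. Appl.} \textbf{130} 1426--1434.

\bibitem{NN} Neufeld, A. and Nutz, M. (2017). Nonlinear L\'evy processes and their
characteristics. \emph{Trans. Amer. Math. Soc.} \textbf{369} 69--95.

\bibitem{Peng} Peng, S. Law of large numbers and central limit theorem under nonlinear
expectations. arXiv:math/0702358.

\bibitem{Ro} Rokhlin, D.B. Central limit theorem under uncertain linear
transformations. arXiv:1505.01084.

\bibitem{Tr} Trotter, H.F. (1959). An elementary proof of the central limit theorem.
\emph{Arch. Math.} \textbf{10} 226--234.

\end{thebibliography}
\end{document}
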